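\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\Nph}{N_{ph}}
\newcommand{\Nat}{N_{at}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Exact limit of reliability of C-Sign gate arrays with leaking cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best fidelity of a photonic C-Sign gate built from two-level atoms and ideal linear optics, when the atom-field coupling is at most $g$ and the photons leak from the cavities at rate $\kappa$. The optimization covers any number of cavities and atoms, all time-dependent detunings and linear elements, and all durations. For $\kappa\le g/100$ the optimal worst-case fidelity is exactly
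$\exp[-2\kappa\arccos(\kappa/4g)/\sqrt{g^2-\kappa^2/16}\,]$, so the least error is $\pi\kappa/g$ to first order. An explicit array with two cavities and two atoms approaches this value. We also find the sharp leading correction $\pi^2\kappa/(2g^2T)$ for a large finite duration $T$. The usual array of two exact nonlinear sign gates cannot reach the limit: its first-order error exceeds $4.09\kappa/g$ for every pulse, and $4.91\kappa/g$ for the fastest known one.
\end{abstract}

\section{Introduction and background}

Photons carry quantum information well, and any one-qubit operation on a dual-rail qubit can be made from beam splitters and phase shifters. The difficult element is the two-qubit gate. The KLM scheme \cite{KLM} assembles the C-Sign gate from two beam splitters and two nonlinear sign (NS) gates, which it realizes by measurements and only with some probability.

An atom in a cavity offers a deterministic replacement. Azuma \cite{A} obtained an approximate NS gate from the Jaynes-Cummings (JC) model by choosing the interaction time. Lemus, Ozhigov and Skovoroda \cite{LOS} added a constant detuning and photon leakage, and searched numerically for the most reliable gate. Without leakage they reached an error of about $0.002$ at a duration of about $220/g$, and their final estimate of the accessible error is about $0.01$. Hassan and Gea-Banacloche \cite{HG} studied the same matching of Rabi periods in the presence of spontaneous emission.

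Time-dependent control gives much shorter gates. Krastanov et al.\ \cite{Kr} optimized the detuning numerically and found errors below $1\%$ for durations of about $5/g$. The one- and two-photon blocks of the JC Hamiltonian coincide with the blocks of the Rydberg blockade gate at Rabi frequency $2g$. The numerically time-optimal pulse of Jandura and Pupillo \cite{JP} therefore gives an NS gate of duration $3.806/g$, the fastest we know of. All these works optimize within a chosen array. They leave open how much error the leakage forces on an arbitrary array.

This work answers that question in closed form, for the sources of error considered in \cite{LOS}: leaking cavities and residual excitation of otherwise lossless atoms. The optimal array contains no NS gate. It transfers the photons to two atoms, exchanges the excitations through almost empty cavities, and transfers them back. The idea of obtaining a photonic $\pi$ phase by exchanging stored excitations is due to Gorshkov et al.\ \cite{Go}, who used spin chains. Atomic exchange through virtual photons goes back at least to Zheng and Guo \cite{ZG}. One step of our converse compares the true evolution with that of noninteracting particles, as Zhao et al.\ \cite{Zh} did to bound the excited-state population in Rydberg gates. Our contribution is the exact optimum, its proof for all arrays, and an explicit gate that approaches it at the best possible rate.

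\section{Description of the physical system}

Consider finitely many cavity modes $a_k$ and two-level atoms $\sigma_j$. In the rotating frame, with $\hbar=1$, the Hamiltonian is
\begin{equation}
H(t)=\sum_{k,l}h_{kl}\,a_k^+a_l+\sum_j\Delta_j\,\sigma_j^+\sigma_j
+\sum_{j,k}\bigl(G_{jk}\,\sigma_j^+a_k+\bar G_{jk}\,\sigma_ja_k^+\bigr).
\label{H}
\end{equation}
The Hermitian matrix $h$, the detunings $\Delta_j$ and the matrix $G$ are arbitrary bounded, piecewise continuous functions of time. The only restriction is on the operator norm: $\|G(t)\|\le g$. With one atom per cavity, $g$ is the usual JC coupling. With several atoms in a cavity, it is their collective coupling. Finitely many instantaneous passive linear transformations of the modes are also allowed. We call such a system, with its controls on an interval $[0,T]$, a \emph{network}.

Every mode leaks at the rate $\kappa$:
\begin{equation}
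\dot\rho=-i[H,\rho]+\kappa\sum_k\Bigl(a_k\rho a_k^+-\tfrac12\{a_k^+a_k,\rho\}\Bigr).
\label{master}
\end{equation}
Let $\Nph$ count photons and $\Nat$ count excited atoms. The Hamiltonian conserves $\Nph+\Nat$, and each leak lowers it by one. The branch without leaks is an unnormalized vector with
\begin{equation}
\dot\Psi=\bigl(-iH-\tfrac\kappa2\Nph\bigr)\Psi,\qquad
\frac{d}{dt}\|\Psi\|^2=-\kappa\langle\Psi,\Nph\Psi\rangle .
\label{nojump}
\end{equation}
Its propagator $K$ is a contraction. From now on $g=1$; to restore units, replace $\kappa$ by $\kappa/g$ and $t$ by $gt$. We always assume $\kappa<4$.

The answer will be expressed through one photon in one resonant cavity with one atom. With a suitable phase of the coupling, the amplitudes $f$ of the photon and $\beta$ of the excited atom obey
\begin{equation}
\dot f=-\tfrac\kappa2f-\beta,\qquad\dot\beta=f,\qquad f(0)=1,\quad\beta(0)=0.
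\label{pair}
\end{equation}
With $\Omega=\sqrt{1-\kappa^2/16}$, the solution is $\beta=e^{-\kappa t/4}\sin(\Omega t)/\Omega$ and $f=\dot\beta$. In polar form, $(f,\beta)=s(\cos\theta,\sin\theta)$, we have
\begin{equation}
\dot\theta=1+\tfrac\kappa4\sin2\theta,\qquad\frac{d}{dt}\ln s^2=-\kappa\cos^2\theta .
\label{polar}
\end{equation}
The cavity first becomes empty at the time $t_1$, and the atom is then excited with probability $r$, where
\begin{equation}
t_1=\frac{\arccos(\kappa/4)}{\Omega},\qquad r=s(t_1)^2=e^{-\kappa t_1/2}.
\label{r}
\end{equation}
By (\ref{polar}), $\theta(t)\ge t$ on $[0,t_1]$, and so $t_1\le\pi/2$.

\section{Mathematical model of C-Sign gate array}

As in \cite{LOS}, the qubits occupy the wires $x_1,x_2$ and $y_1,y_2$, and the logical state $1$ has its photon in the wire with index $1$. The active wires $x_1,y_1$ are two modes of a network. All its other modes start empty and all its atoms start in the ground state. The photons stay in the network until the time $T$, when the two modes are read out. For the idle wires $x_2,y_2$ we consider two cases.
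\begin{itemize}
\item[(I)] They are ideal, as in \cite{LOS}.
\item[(II)] They leak too. Each is a mode of its own separate network, with the same $\kappa$, $g$ and $T$.
\end{itemize}
Let $\alpha_x,\alpha_y$ be the amplitudes for a photon to be found again in its idle wire. In case (I) they equal $1$. For the active network, let $|x\rangle,|y\rangle,|xy\rangle$ be the states with a photon in $x_1$, in $y_1$, and in both. Put
\[
u_{ij}=\langle i|K|j\rangle\quad(i,j\in\{x,y\}),\qquad v=\langle xy|K|xy\rangle .
\]

For a logical input $\psi=\sum_q\psi_q|q\rangle$, let $F(\psi)$ be the probability of finding the wires in the ideal output state. That state contains both photons, so only the branch (\ref{nojump}) contributes, and
\begin{equation}
\begin{gathered}
F(\psi)=\Bigl|\sum_q|\psi_q|^2A_q\Bigr|^2,\\
A_{00}=\alpha_x\alpha_y,\quad A_{10}=u_{xx}\alpha_y,\quad A_{01}=\alpha_xu_{yy},\quad A_{11}=-v .
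\end{gathered}
\label{F}
\end{equation}
We use the worst-case fidelity $F_{\min}=\min_\psi F(\psi)$ and the fidelity $F_+=|\sum_qA_q|^2/16$ on the uniform superposition. The latter is also the entanglement fidelity. Clearly $F_{\min}\le F_+$ and $F_{\min}\le|v|^2$. The operator-norm distance between the real and ideal density matrices, used in \cite{LOS}, is at least $1-F(\psi)$.

\begin{theorem}\label{main}
Let $0<\kappa\le1/100$. In both cases, the supremum over all arrays and all durations is
\[
\sup F_{\min}=r^4=\exp\Bigl(-\frac{2\kappa\arccos(\kappa/4)}{\sqrt{1-\kappa^2/16}}\Bigr)=1-\pi\kappa+O(\kappa^2).
\]
Moreover, $\sup F_+=\bigl(\frac{1+r}{2}\bigr)^4$ in case (I) and $\sup F_+=r^4$ in case (II). Among arrays of duration $T\ge2t_1$, the same formulas hold for all $0<\kappa<4$.
\end{theorem}

\begin{theorem}\label{finite}
Let $F^*(T)$ be the supremum of $F_{\min}$ over arrays of duration $T$, in either case. If $\kappa\to0$ and $T\to\infty$ so that $\kappa T\to0$ and $\kappa T^5\to\infty$, then
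\[
1-F^*(T)=\pi\kappa+\Bigl(\frac{\pi^2}{2}+o(1)\Bigr)\frac{\kappa}{T}.
\]
\end{theorem}

\section{Analytical estimation of the gate dynamics}

We first construct the gate. We then bound the fidelity of all other gates, separately for $T\ge2t_1$ and for $T<2t_1$.

\subsection{The Hamiltonian for the exchange gate}

\begin{proposition}\label{constr}
For every $0<\lambda\le1/5$ there is an array with two active cavities and two resonant atoms in them, of duration less than $\pi+\pi/(2\lambda)$, such that
\begin{equation}
1-F_{\min}\le1-r^4+2\eta,\qquad
2\eta=\Bigl((1+6\lambda^2)\sqrt{\pi\kappa\lambda}+6\lambda^3\Bigr)^2 .
\label{eta}
\end{equation}
As $\lambda\to0$, it approaches or exceeds every value listed in Theorem \ref{main}.
\end{proposition}

\begin{proof}
Identify the modes $a_1,a_2$ with the wires $x_1,y_1$, and take
\begin{equation}
-iH_J=\sum_{j=1}^2(\sigma_j^+a_j-\sigma_ja_j^+)+J(a_2^+a_1-a_1^+a_2).
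\label{HJ}
\end{equation}
We write states as polynomials in creation operators, with the vacuum omitted. Define
\[
d_j=\frac{\sigma_j^++\lambda a_j^+}{\sqrt{1+\lambda^2}},\qquad
b_1=\frac{\sigma_1^+-\lambda a_2^+}{\sqrt{1+\lambda^2}},\qquad
b_2=\frac{\sigma_2^++\lambda a_1^+}{\sqrt{1+\lambda^2}} .
\]
The linear element $R$: $a_1^+\to-a_2^+$, $a_2^+\to a_1^+$ maps $d_j$ to $b_j$. Let $t_\lambda<t_1$ be the time at which $f=\lambda\beta$ in (\ref{pair}). Put $s_\lambda=s(t_\lambda)$, so that $s_\lambda^2\ge r$. The gate has three steps.
\begin{enumerate}
\item Evolve under $H_0$ for the time $t_\lambda$, then apply $R$.
\item Evolve under $H_J$ with $J=1/\lambda-\lambda$ for the time $\pi/(2\lambda)$, then apply $R^{-1}$.
\item Evolve under $-H_0$ for the time $t_\lambda$, then apply $R^{-1}$.
\end{enumerate}
The change from $H_0$ to $-H_0$ needs only $\pi$ phase shifts of the cavities before and after the evolution.

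The two cavities are independent during step 1. It therefore maps $|x\rangle$, $|y\rangle$, $|xy\rangle$ exactly to $s_\lambda b_1$, $s_\lambda b_2$, $s_\lambda^2B$, where $B=b_1b_2$. The propagator under $-H_0$, with leakage, is the adjoint of the one under $H_0$. If $K_J$ denotes the propagator under $H_J$ in step 2, we get
\begin{equation}
\begin{gathered}
u_{xx}=s_\lambda^2\langle-b_2,K_Jb_1\rangle,\qquad u_{yy}=s_\lambda^2\langle b_1,K_Jb_2\rangle,\\
-v=s_\lambda^4\langle B,K_JB\rangle .
\end{gathered}
\label{three}
\end{equation}

First consider step 2 without leakage. Direct substitution gives $-iH_Jb_1=-\lambda b_2$ and $-iH_Jb_2=\lambda b_1$. Thus $b_1\to-b_2$ and $b_2\to b_1$ exactly, and the mean photon number stays equal to $\lambda^2/(1+\lambda^2)$. For two excitations, substitution with $(\sigma_j^+)^2=0$ shows that $H_JZ=0$, where
\[
Z=(J^2-1)\,\sigma_1^+\sigma_2^++J(\sigma_1^+a_1^+-\sigma_2^+a_2^+)-a_1^+a_2^+ .
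\]
We have $\|Z\|^2=J^4+2$ and $\langle B,Z\rangle=(\lambda^{-2}-1)/(1+\lambda^2)$. The squared tangent of the angle between $B$ and $Z$ is
\[
\frac{\|Z\|^2}{\langle B,Z\rangle^2}-1=\lambda^6\Bigl(\frac{8}{(1-\lambda^2)^2}+\lambda^2\Bigr)\le9\lambda^6 .
\]
Hence the lossless trajectory $\Psi_0(t)$ starting at $B$ stays within distance $6\lambda^3$ of $B$. Since $\|\Nph^{1/2}B\|\le\sqrt2\lambda$, it satisfies $\|\Nph^{1/2}\Psi_0\|\le\sqrt2\lambda(1+6\lambda^2)$. The integral $E_0=\int\langle\Psi_0,\Nph\Psi_0\rangle dt$ over step 2 is therefore at most $\pi\lambda(1+6\lambda^2)^2$. For one excitation it is at most $\pi\lambda/2$.

Now let $\Psi$ solve (\ref{nojump}) with the same initial vector as $\Psi_0$, and put $D=1-\re\langle\Psi_0,\Psi\rangle$ at the end of the step. By (\ref{nojump}) and the Cauchy-Schwarz inequality,
\[
D=\frac\kappa2\int\re\langle\Psi_0,\Nph\Psi\rangle dt\le\frac12\sqrt{\kappa E_0}\sqrt{1-\|\Psi\|^2}\le\frac12\sqrt{2\kappa E_0D}.
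\]
So $D\le\kappa E_0/2$. Extend $\Psi$ to a unit vector by a component in a new orthogonal direction. The triangle inequality then gives
$\sqrt{2-2\re\langle B,K_JB\rangle}\le6\lambda^3+\sqrt{\kappa E_0}\le\sqrt{2\eta}$.
Thus all three scalar products in (\ref{three}), which are real, are at least $1-\eta$.

In case (II), transfer each idle photon to its own atom during the time $t_1$, switch the coupling off, and transfer the photon back during the last $t_1$. This gives $\alpha_x=\alpha_y=r$. In both cases every $A_q$ is at least $r^2(1-\eta)$ when $\eta\le1$, and (\ref{eta}) follows. As $\lambda\to0$, the amplitudes $A_q$ tend to $1,r,r,r^2$ in case (I), and all tend to $r^2$ in case (II).
\end{proof}

\subsection{Photon leakage in an arbitrary network}

Replace each atom in (\ref{H}) by a bosonic mode. Let $M$ be the generator of (\ref{nojump}) for one particle, and let $\mathcal M=M\otimes1+1\otimes M$ be the generator for two bosons. Let $P$ project on the states in which some atomic mode is doubly occupied. The true two-excitation state satisfies
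\begin{equation}
P\Psi=0,\qquad\dot\Psi=\mathcal M\Psi-P\mathcal M\Psi .
\label{compress}
\end{equation}

The first lemma shows that neither the controls nor the nonlinearity can protect photons better than independent resonant atoms do.

\begin{lemma}\label{load}
If $\Psi(0)$ is a unit vector with $N\in\{1,2\}$ photons and no excited atoms, then $\|\Psi(\tau)\|\le s(\tau)^N$ for $0\le\tau\le t_1$.
\end{lemma}

\begin{proof}
By continuity we may take $0<\tau<t_1$. Solve the system adjoint to (\ref{pair}),
\[
\dot p_1=\tfrac\kappa2p_1-p_2,\qquad\dot p_2=p_1,\qquad(p_1,p_2)(\tau)=(f,\beta)(\tau).
\]
The quantity $p_1f+p_2\beta$ is constant, so $p_1(0)=s(\tau)^2$. The polar angle $\varphi$ of $(p_1,p_2)$ obeys $\dot\varphi=1-\frac\kappa4\sin2\varphi$. Going back in time from $\tau$, the angle $\varphi$ decreases at a positive rate at most $1$, while $\theta$ decreases at a rate at least $1$. Hence $0<\theta\le\varphi<\pi/2$ on $(0,\tau]$.

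The weights $\mu=p_1/f$ and $\nu=p_2/\beta$ therefore satisfy $\nu\ge\mu>0$, and differentiation gives
\[
\dot\mu-\kappa\mu=-(\nu-\mu)\beta/f,\qquad\dot\nu=-(\nu-\mu)f/\beta .
\]
Let $W$ multiply the photonic part $\psi_{ph}$ of a one-particle vector by $\mu$, and the atomic part $\psi_{at}$ by $\nu$. For $Y=\dot W+M^+W+WM$, the terms with $h$ and $\Delta_j$ cancel, and
\begin{align*}
\langle\psi,Y\psi\rangle&=(\dot\mu-\kappa\mu)\|\psi_{ph}\|^2+\dot\nu\|\psi_{at}\|^2+2(\nu-\mu)\im\langle\psi_{at},G\psi_{ph}\rangle\\
&\le-(\nu-\mu)\Bigl(\sqrt{\beta/f}\,\|\psi_{ph}\|-\sqrt{f/\beta}\,\|\psi_{at}\|\Bigr)^2\le0 .
\end{align*}
For two excitations use the weight $W\otimes W$. It commutes with $P$, so the last term of (\ref{compress}) does not contribute, and
\[
\frac{d}{dt}\langle\Psi,(W\otimes W)\Psi\rangle=\langle\Psi,(Y\otimes W+W\otimes Y)\Psi\rangle\le0 .
\]
Instantaneous linear elements commute with the weight. Thus $\langle\Psi,W^{\otimes N}\Psi\rangle$ does not increase. At $t=\tau$ it equals $\|\Psi(\tau)\|^2$. As $t\to0$, we have $\nu=O(1/t)$, while the component with $j$ excited atoms has norm $O(t^j)$. The form therefore tends to $\mu(0)^N=s(\tau)^{2N}$.
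\end{proof}

\subsection{The case of long gates}

The adjoint of the propagator from $T-t$ to $T$ is the propagator of the reversed network, with Hamiltonian $-H(T-t)$ and the same leakage. So every estimate for the start of the gate also holds for its end.

Let $T\ge2t_1$. Apply Lemma \ref{load} to the first and the last intervals of length $t_1$. The propagator between them is a contraction, and we obtain
\[
|u_{xx}|,\ |u_{yy}|\le r,\qquad|v|\le r^2 .
\]
In case (II) we also have $|\alpha_x|,|\alpha_y|\le r$. By (\ref{F}) and Proposition \ref{constr}, this proves Theorem \ref{main} for long gates.

\subsection{Calculating the cost of the nonlinear phase}

A shorter gate does not complete the two transfers, and it might lose fewer photons. To exclude this, we show that producing the nonlinear phase slows the absorption.

Put $\tau=T/2$. Let $\Psi(t)$ be the true evolution of $|xy\rangle$, and let $L(t)$ be its bosonic evolution, $\dot L=\mathcal ML$. Define
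\[
n=\langle\Psi,\Nph\Psi\rangle,\qquad m=\langle\Psi,\Nat\Psi\rangle,\qquad
c_j=\langle0|\sigma_j(Ga)_j|\Psi\rangle,\qquad c^2=\sum_j|c_j|^2,
\]
where $(Ga)_j=\sum_kG_{jk}a_k$. The number $c_j$ is the amplitude of a photon that is coupled to the already excited atom $j$. From $\|G\|\le1$ we have
\begin{equation}
c^2\le1,\qquad c^2\le\sum_j\|(Ga)_j\Psi\|^2\le n,\qquad\|P\mathcal M\Psi\|=\sqrt2\,c .
\label{c}
\end{equation}
Let $E=\int_0^\tau n\,dt$ and $C=\int_0^\tau c^2dt$. A tilde denotes the same object for the reversed network. Then
\begin{equation}
v=\langle\tilde\Psi(\tau),\Psi(\tau)\rangle,\qquad
|v|^2\le(1-\kappa E)(1-\kappa\tilde E)\le e^{-\kappa(E+\tilde E)} .
\label{vE}
\end{equation}

\begin{lemma}\label{cost}
If $\tau\le\pi/2$ and $\xi=2\tau/\pi$, then
\begin{equation}
(1+\xi^2)E\ge\pi\xi\bigl(1-\tfrac{\pi\kappa}{2}\bigr)+\xi^2C .
\label{wirt}
\end{equation}
\end{lemma}

\begin{proof}
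Leakage cannot increase $m$, so $\dot m\le2\sum_j|\langle\sigma_j\Psi,(Ga)_j\Psi\rangle|$. In the vector $\sigma_j\Psi$, atom $j$ is in the ground state. The component of $(Ga)_j\Psi$ with this atom excited has squared norm $|c_j|^2$, and it drops out of the scalar product. By the Cauchy-Schwarz inequality and (\ref{c}),
\[
\dot m\le2\sqrt m\sqrt{n-c^2}.
\]
Thus $\sqrt{m(t)}\le\zeta(t):=\int_0^t\sqrt{n-c^2}\,dt'$. Since $\zeta(0)=0$, Wirtinger's inequality gives
\[
\int_0^\tau m\,dt\le\int_0^\tau\zeta^2dt\le\xi^2\int_0^\tau\dot\zeta^2dt=\xi^2(E-C).
\]
On the other hand, $n+m=2\|\Psi\|^2\ge2(1-2\kappa t)$. Integrating this over $[0,\tau]$ and inserting the last bound gives (\ref{wirt}).
\end{proof}

For vectors of norm at most $1$, write $\angle(U,V)=\arccos\re\langle U,V\rangle$. The triangle inequality holds for these angles: extend each vector to a unit vector in its own new orthogonal direction. Put $\gamma=\angle(L(\tau),\Psi(\tau))$ and $\tilde\gamma=\angle(\tilde L(\tau),\tilde\Psi(\tau))$.

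\begin{lemma}\label{phase}
For any duration, if $\sqrt{F_+}>3/4$, then
\[
\gamma+\tilde\gamma\ge\pi-\e,\qquad\e=4\arccos\sqrt{F_+}.
\]
\end{lemma}

\begin{proof}
Choose $\vartheta$ so that $e^{-i\vartheta}\sum_qA_q>0$, and put $\phi_q=\arccos\re(e^{-i\vartheta}A_q)$. The four cosines have mean $\sqrt{F_+}$, so all of them are positive. Concavity of the cosine on $[0,\pi/2]$ gives $\sum_q\phi_q\le\e$.

The bosonic analogue of $v$ is
$\ell=\langle\tilde L(\tau),L(\tau)\rangle=u_{xx}u_{yy}+u_{xy}u_{yx}$.
Let $\omega_x=\alpha_x/|\alpha_x|$, $\omega_y=\alpha_y/|\alpha_y|$ and $e^{i\chi}=e^{-i\vartheta}\omega_x\omega_y$, with $|\chi|\le\phi_{00}$. Consider two vectors in $\mathbb C^2$, both of norm at most $1$:
\[
U=e^{-i\vartheta}\omega_y\,(u_{xx},u_{yx}),\qquad
V=e^{i\chi}e^{i\vartheta}\bar\omega_x\,(\bar u_{yy},\bar u_{xy}).
\]
They satisfy $\langle V,U\rangle=e^{-i\vartheta}\ell$. Also, $U$ is within the angle $\phi_{10}$ of $(1,0)$, and $V$ is within the angle $\phi_{01}$ of $(e^{i\chi},0)$. Consequently, at the time $\tau$,
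\[
\angle(e^{i\vartheta}\tilde L,L)\le\phi_{00}+\phi_{10}+\phi_{01},\qquad
\angle(e^{i\vartheta}\tilde\Psi,\Psi)=\pi-\phi_{11}.
\]
The triangle inequality along $\Psi,\,L,\,e^{i\vartheta}\tilde L,\,e^{i\vartheta}\tilde\Psi$ finishes the proof.
\end{proof}

\begin{lemma}\label{speed}
Let $\tau\le\pi/2$, $\sqrt{F_+}>3/4$ and $I=\int_0^\tau c\sin^2t\,dt$. Then
\begin{equation}
\sqrt2\,(I+\tilde I)\ge2-\e-2\pi\kappa .
\label{I}
\end{equation}
\end{lemma}

\begin{proof}
For one particle that starts as a photon, the norm $z$ of the atomic part obeys $\dot z\le\sqrt{1-z^2}$, so $z\le\sin t$. Let $\psi_x,\psi_y$ be the evolutions of $|x\rangle,|y\rangle$. The matrix whose two columns are their atomic parts thus has norm at most $\sin t$. Its squared row norms $\varrho_j=|\psi_x(j)|^2+|\psi_y(j)|^2$ are each at most $\sin^2t$, and their sum is at most $2\sin^2t$. Therefore
\[
\|PL\|^2=2\sum_j|\psi_x(j)\psi_y(j)|^2\le\tfrac12\sum_j\varrho_j^2\le\sin^4t .
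\]
By (\ref{compress}) and (\ref{c}),
\[
\Bigl|\frac d{dt}\langle L,\Psi\rangle\Bigr|=\bigl|\kappa\langle L,\Nph\Psi\rangle+\langle PL,P\mathcal M\Psi\rangle\bigr|\le2\kappa+\sqrt2\,c\sin^2t .
\]
Hence $1-\cos\gamma\le\pi\kappa+\sqrt2I$, and likewise for the reversed network. Finally, Lemma \ref{phase} gives
$\cos\gamma+\cos\tilde\gamma=2\cos\frac{\gamma+\tilde\gamma}2\cos\frac{\gamma-\tilde\gamma}2\le\e$.
\end{proof}

\subsection{The case of short gates}

Let $T<2t_1$ and $\kappa\le0.01$. All the values in Theorem \ref{main} are at least $r^4$, and $F_{\min}\le F_+$. So we may assume $F_+\ge r^4$. Then
\[
\sqrt{F_+}\ge r^2\ge1-\pi\kappa/2>0.984>\cos0.18,
\]
which gives $\e<0.72$. By (\ref{I}), $I+\tilde I>0.86$.

\emph{The duration.} Since $c\le1$, we have $I+\tilde I\le\tau-\sin\tau\cos\tau$. The right side is increasing, and it is less than $0.854$ at $\tau=1.195$. Thus
\begin{equation}
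0.76<\xi\le1,\qquad\pi/2-\tau<0.376 .
\label{range}
\end{equation}

\emph{Two photons.} Let $S(\tau)=\int_0^\tau\sin^4t\,dt$. The function $\tau S'-2S$ vanishes at $0$ and equals $\pi/8$ at $\pi/2$. Its derivative $\sin^3\tau\,(4\tau\cos\tau-\sin\tau)$ changes sign once, from plus to minus, so the function is nonnegative. Hence $S/\tau^2$ does not decrease, and $S(\tau)\le\xi^2S(\pi/2)=3\pi\xi^2/16$. By the Cauchy-Schwarz inequality,
\[
\xi^2(C+\tilde C)\ge\frac{\xi^2(I+\tilde I)^2}{2S(\tau)}\ge\frac{8\cdot0.86^2}{3\pi}>0.627 .
\]
Adding (\ref{wirt}) for the two halves of the gate, we find
\[
(1+\xi^2)(E+\tilde E)>6.18\,\xi+0.627>3.37\,(1+\xi^2).
\]
The last inequality holds at $\xi=0.76$ and at $\xi=1$, and by concavity between them. So $E+\tilde E>\pi+0.228$. Since $r^2\ge e^{-\pi\kappa/2}$, (\ref{vE}) yields
\begin{equation}
|v|<r^2e^{-0.114\kappa}.
\label{two}
\end{equation}
In particular $F_{\min}<r^4$.

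\emph{One photon.} Apply Lemma \ref{load} to both halves of the gate. Using (\ref{polar}), $\theta\ge t$ and (\ref{range}), we get
\[
|u_{xx}|,|u_{yy}|\le s(\tau)^2\le r\exp\Bigl(\kappa\int_\tau^{\pi/2}\cos^2t\,dt\Bigr)
\le r\,e^{\kappa(\pi/2-\tau)^3/3}\le r\,e^{0.018\kappa}.
\]
In case (II) the same bound holds for $|\alpha_x|$ and $|\alpha_y|$. This gain is smaller than the loss in (\ref{two}). Indeed, for $\kappa\le0.01$ we have $r>0.99$, and
\begin{align*}
\text{(I):}\quad4\sqrt{F_+}&\le1+2re^{0.018\kappa}+r^2e^{-0.114\kappa}<(1+r)^2,\\
\text{(II):}\quad4\sqrt{F_+}&\le r^2\bigl(3e^{0.036\kappa}+e^{-0.114\kappa}\bigr)<4r^2 .
\end{align*}
Theorem \ref{main} is proved.\qed

\subsection{The case of prescribed duration}

We now prove Theorem \ref{finite}. In Proposition \ref{constr}, choose $\lambda$ so that $2t_\lambda+\pi/(2\lambda)=T$. Then $\lambda\sim\pi/(2T)$. The condition $\kappa T^5\to\infty$ gives $\lambda^6=o(\kappa\lambda)$, so $2\eta\sim\pi^2\kappa/(2T)$. Also $1-r^4=\pi\kappa+O(\kappa^2)$, and $\kappa^2=o(\kappa/T)$. This proves the upper bound on the error.

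For the converse it suffices to consider arrays with $F_{\min}\to1$. Lemma \ref{phase} then gives $\gamma+\tilde\gamma\ge\pi-o(1)$. Pass to the interaction picture of the lossless bosonic evolution. There $\Psi/\|\Psi\|$ moves with speed at most $\sqrt2c/\|\Psi\|+\kappa$, and $L/\|L\|$ moves with speed at most $\kappa$. Both norms are $1-O(\kappa T)$. Since $\kappa T\to0$, we obtain
\[
\int_0^\tau(c+\tilde c)\,dt\ge\frac{\pi}{\sqrt2}-o(1).
\]

Let $C_1$ and $C_2$ be the integrals of $c^2$ over $[0,\pi/2]$ and $[\pi/2,\tau]$. Use Lemma \ref{cost} with $\xi=1$ on the first interval, and $n\ge c^2$ on the second. The Cauchy-Schwarz inequality then gives
\[
E\ge\frac\pi2-O(\kappa)+\frac{C_1}2+C_2\ge\frac\pi2-O(\kappa)+\frac1{\tau+\pi/2}\Bigl(\int_0^\tau c\,dt\Bigr)^2 .
\]
Adding the same bound for $\tilde E$, we find
\[
E+\tilde E\ge\pi-O(\kappa)+\frac{\pi^2/2-o(1)}{T+\pi}.
\]
Together with $F_{\min}\le|v|^2$ and (\ref{vE}), this proves Theorem \ref{finite}.\qed

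\subsection{Comparison with the array of two NS gates}

In the array of \cite{A,LOS,Kr}, the first beam splitter sends both photons of the input $|11\rangle$ into the same arm, where there is a single atom. Suppose that the photons spend the time $T$ in the cavities, and that the controls give an exact gate at $\kappa=0$. With leakage, the worst-case error is at least $\kappa\int_0^Tn\,dt-O(\kappa^2)$, where $n$ is taken on the lossless trajectory.

If $T\le\pi$, Lemma \ref{speed} with $\kappa=\e=0$ and $c\le1$ gives $T-\sin T\ge2\sqrt2$. So in all cases $T>2.98$. One atom absorbs at most one photon, hence $n\ge1$ throughout. The coupling between the states with two photons and those with one has norm at most $\sqrt2$. This gives $n\ge1+\cos^2(\sqrt2t)$ for $t\le\pi/(2\sqrt2)$, and the same at the end of the gate. The two intervals do not overlap, so
\[
\int_0^Tn\,dt\ge T+\frac{\pi}{2\sqrt2}>4.09 .
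\]
For the duration $T=3.806$ of \cite{JP}, the bound exceeds $4.91$. The optimal coefficient $\pi$ is smaller than these by factors of at least $1.30$ and $1.56$.

As an example, take $\kappa=10^{-3}g$ and $\lambda=1/20$. By (\ref{eta}), the exchange gate has error below $3.33\cdot10^{-3}$ and lasts less than $35/g$. No array has error below $1-r^4\approx3.14\cdot10^{-3}$. The time-optimal NS pulse has first-order error above $4.9\cdot10^{-3}$. The gate of duration $220/g$ from \cite{LOS} loses a photon of the input $|11\rangle$ with probability above $0.19$.

\section{Conclusions}

We have determined the best reliability of a C-Sign array made of two-level atoms, leaking cavities and linear optics. For $\kappa\le g/100$, the optimal worst-case fidelity is $r^4$, which is the cost of moving two photons into atoms and back. The nonlinear phase itself adds only $\pi^2\kappa/(2g^2T)$ to leading order. Two cavities and two atoms suffice, and more of them do not help at fixed $\|G\|$.

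The exchange gate is slower than a time-optimal NS gate, so its advantage requires long-lived atoms. Spontaneous emission at the rate $\Gamma$ changes the propagator (\ref{nojump}) by at most $\Gamma T$ in norm, and adds at most $2\Gamma T$ to the error (\ref{eta}).

The upper bounds on the fidelity concern photons that stay in leaking modes for the whole gate. They do not cover lossless storage of the active photons, as in waveguide scattering schemes \cite{Pe}. They also do not cover classical driving of the atoms, ancillary photons, or measurements. Two questions remain open: whether short gates become preferable at some $\kappa>g/100$, and whether mixing the idle wires into the active network can lower the error.

\end{document}
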